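\documentclass{amsproc}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{point}[theorem]{}

\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Arrows}{\mathit{Arrows}}
\newcommand{\Spaces}{\mathit{Spaces}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ra}{\rightarrow}
\newcommand{\la}{\leftarrow}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fib}{Fib}

\begin{document}

\title[Homotopy pull-backs up to localization: a short proof]
{A short proof of the characterization of homotopy pull-backs up to localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chach\'olski, Pitsch, and Scherer showed that the squares which are homotopy
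pull-backs up to a Bousfield localization $L_u$ form the smallest distinguished
class containing the $L_u$-equivalences. We derive this theorem from two short
propositions, both proved in full. One decomposes a diagram of maps over the
simplices of its ranges and comes from an adjunction. The other is a form of the
lemma behind Quillen's Theorem~B. Puppe's theorem is obtained as a special case
and is not used in the proof.
\end{abstract}

\maketitle

\section{Introduction}

When maps of spaces are glued together by a homotopy colimit, one would like to
read off the homotopy fibers of the result from those of the pieces. Puppe's
theorem \cite{Pu} says that this is possible if the gluing squares induce weak
equivalences on homotopy fibers. The group completion theorem
\cite{McS,Ja,Mo} rests on the analogous statement for homology equivalences.
Chach\'olski, Pitsch, and Scherer \cite{CPS} found a common form of these
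results, valid for the Bousfield localization $L_u$ at any map of spaces $u$,
and showed that it characterizes the squares involved. The purpose of this note
is to give a short proof of their theorem.

The theorem is stated in the category $\Arrows$, which has maps of spaces as
objects and commutative squares as morphisms.

\begin{definition}[{\cite[Definition 1.1]{CPS}}]\label{def dist}
A class $\C$ of morphisms in $\Arrows$ is \emph{distinguished} if the following
hold, where $\phi:f\ra g$ and $\psi:g\ra h$ are any composable morphisms.
\begin{enumerate}
\item Every weak equivalence is in $\C$.
\item When one of $\phi$, $\psi$ is a weak equivalence, $\C$ contains all three
of $\phi$, $\psi$, $\psi\phi$ as soon as it contains two of them.
\item If $\psi\in\C$ and $\psi\phi\in\C$, then $\phi\in\C$.
\item If $F:I\ra\Arrows$ is a small diagram with $F(\alpha)\in\C$ for all
morphisms $\alpha$, then all the morphisms $F(i)\ra\hocolim_IF$ are in $\C$.
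\end{enumerate}
\end{definition}

A square is an $L_u$-homotopy pull-back if its comparison with the homotopy
pull-back is an $L_u$-equivalence in $\Arrows$
(Definition~\ref{def lupb}). Equivalently, it induces $L_u$-equivalences on
homotopy fibers (Proposition~\ref{prop lupb}). Here is the main theorem of
\cite{CPS}, numbered 8.3 there.

\medskip
\ref{thm main} \textsc{Theorem}.
{\it For any map of spaces $u$, the $L_u$-homotopy pull-backs form a
distinguished class which contains the $L_u$-equivalences and lies in every
other such class.}
\medskip

Most of our proof uses only three properties of the $L_u$-equivalences of
spaces, those listed in \cite[Section 9]{CPS}.

\begin{definition}\label{def adm}
A class $\W$ of maps of spaces is \emph{admissible} if
\begin{enumerate}
\item[(A)] it contains the weak equivalences;
\item[(B)] it has the two out of three property;
\item[(C)] $\hocolim_IF\in\W$ for every small diagram $F:I\ra\Arrows$ whose
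values lie in~$\W$.
\end{enumerate}
We write $\C(\W)$ for the class of morphisms in $\Arrows$ that induce maps in
$\W$ on all homotopy fibers.
\end{definition}

For a map $v:A\ra B$, let $(v,\id)$ be the induced morphism from
$A\ra\Delta[0]$ to $B\ra\Delta[0]$.

\medskip
\ref{thm dist} \textsc{Theorem}.
{\it If $\W$ is admissible, then $\C(\W)$ is the smallest distinguished class
containing $(v,\id)$ for all $v\in\W$.}
\medskip

For example, the weak equivalences give Puppe's theorem, and the integral
homology isomorphisms give its homological version.

The proof has two ingredients. Proposition~\ref{prop dec} says that the
homotopy colimit of a diagram of maps can be computed from the restrictions of
these maps to simplices, and that further objects may be added to the resulting
diagram. Proposition~\ref{prop quillen} identifies the homotopy fibers of a
homotopy colimit over the nerve of its indexing category. The first reduces
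condition (4) to the second. With one object added, it also gives minimality.
The two together describe the $L_u$-equivalences in $\Arrows$.

In \cite{CPS} Puppe's theorem is proved first, by means of push-forwards, cube
lemmas, quasi-fibrations, and cell inductions involving the bounded and
relatively cofibrant diagrams of \cite{CS}. Condition (4) is then deduced by
localizing diagrams fiberwise. None of these steps is needed here.

Condition (4) has other proofs. The closest to ours, and the simplest we know
of, is due to Moerdijk and Nuiten \cite[Sections 5 and 6]{MN}, who work more
generally with simplicial presheaves. They encode the diagram as an action of a
simplicial category and pull back the generating trivial cofibrations of a
model structure on bisimplicial objects. We keep the idea of pulling back
horns, which goes back to \cite{Mo}. However, Proposition~\ref{prop dec} allows
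us to use it only for ordinary horns in the nerve of an ordinary category, where
the comparison is with a product. Thus simplicial categories, their actions,
and the bisimplicial model structure all drop out. The proposition is no extra
cost, since it also proves minimality, which is not the subject of \cite{MN}.
Vok\v{r}\'{\i}nek \cite[Corollary 7]{Vo} proves a topological form of (4),
taking as an axiom the case of a diagram of spaces over a contractible
category. Anel, Biedermann, Finster, and Joyal \cite[Section 3.7]{ABFJ} prove a
form for modalities in an $\infty$-topos, where Puppe's theorem is an input.

Both of our ingredients have classical antecedents, which are credited where
they occur. The contribution of this note is the form given to
Proposition~\ref{prop dec} and the reduction of the whole theorem to these two
statements.

\section{Maps and their homotopy fibers}

This section fixes notation and collects formal properties.

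\begin{point}
Spaces are simplicial sets and fibrations are Kan fibrations. The domain and
range of a map $f$ are denoted by $Df$ and $Rf$. A morphism $\phi$ in $\Arrows$
is a weak equivalence if $D\phi$ and $R\phi$ are. The pull-back of $f:X\ra Y$
along $\kappa:K\ra Y$ is written $\kappa^*f:\kappa^*X\ra K$.

For $E:J\ra\Spaces$, we take $\hocolim_JE$ to be the diagonal of the
bisimplicial set with $(p,q)$-simplices
\[(j_0\ra\cdots\ra j_p,\ x),\qquad x\in E(j_0)_q .\]
For fixed $q$ this is the nerve of the category of elements of
$j\mapsto E(j)_q$. In $\Arrows$ the construction is applied to domains and to
ranges. The homotopy colimit of the maps $E(j)\ra\Delta[0]$ is denoted by
\[\pi_E:\hocolim_JE\ra NJ .\]
Its fiber over the vertex $j$ is $E(j)$.

If a class satisfies (1) and (2), then membership in it is unchanged when a
morphism is replaced by a weakly equivalent one. In particular (4) does not
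depend on the model of the homotopy colimit.
\end{point}

\begin{point}\label{pt facts}
We use the following textbook facts \cite{BK,GJ,Hi}.
\begin{enumerate}
\item[(S1)] The pull-back of a weak equivalence along a fibration is a weak
equivalence. A morphism in $\Arrows$ is a weak equivalence if and only if it is
one on ranges and on all homotopy fibers.
\item[(S2)] Every map factors functorially as a transfinite composition of
push-outs of horn inclusions, followed by a fibration.
\item[(S3)] Homotopy colimits preserve objectwise weak equivalences.
Coproducts, push-outs along monomorphisms, colimits of well-ordered chains,
colimits over categories with a terminal object, and diagonals of simplicial
spaces are naturally weakly equivalent to the corresponding homotopy colimits.
\end{enumerate}

Let $\W$ be admissible. By (S3) it is closed under coproducts, and a map of
simplicial spaces which lies in $\W$ in each degree has its diagonal in $\W$.
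The monomorphisms in $\W$ are closed under push-outs: apply (C) to the map from
$A\la A\ra C$ to $B\la A\ra C$. They are closed under transfinite composition:
at a limit ordinal apply (C) to the map from the constant chain.
\end{point}

\begin{point}\label{pt fib}
Factor $f:X\ra Y$ as $X\ra X'\ra Y$ by (S2). The homotopy fiber $\Fib_y(f)$ is
the fiber of $X'\ra Y$ over the vertex $y$. A morphism $\phi:f\ra g$ induces a
map $\Fib_y(\phi)$ from it to the homotopy fiber of $g$ over $R\phi(y)$. Here
are two consequences of (S1).

(a) Factor $y$ as a weak equivalence $\Delta[0]\ra P$ followed by a fibration
$P\ra Y$. There are weak equivalences
$P\times_YX\ra P\times_YX'\la\Fib_y(f)$ under $f^{-1}(y)$.

(b) Suppose that $f$ and $g$ are fibrations. Let $\sigma:\Delta[m]\ra Rf$,
$\tau:\Delta[n]\ra Rg$, and $a:\Delta[m]\ra\Delta[n]$ satisfy
$\tau a=(R\phi)\sigma$. The induced map $D(\sigma^*f)\ra D(\tau^*g)$ is weakly
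equivalent to $\Fib_y(\phi)$ for any vertex $y$ of $\sigma$, since the preimage
of a simplex under a fibration is weakly equivalent to the fiber over each of
its vertices.
\end{point}

\begin{lemma}\label{lem formal}
Let $\W$ be admissible, and let $\phi:f\ra g$ and $\psi:g\ra h$ be morphisms.
\begin{enumerate}
\item[(a)] Weak equivalences belong to $\C(\W)$.
\item[(b)] If $\psi\in\C(\W)$, then $\phi\in\C(\W)$ if and only if
$\psi\phi\in\C(\W)$.
\item[(c)] If $\phi\in\C(\W)$ and $R\phi$ is surjective on components, then
$\psi\in\C(\W)$ if and only if $\psi\phi\in\C(\W)$.
\end{enumerate}
In particular $\C(\W)$ satisfies conditions \textup{(1)}, \textup{(2)}, and
\textup{(3)}.
\end{lemma}

\begin{proof}
Apply (A) and (B) to the maps of homotopy fibers. For (c), note that by
\ref{pt fib}(b), applied to edges, the condition $\Fib_z(\psi)\in\W$ depends
only on the component of $z$.
\end{proof}

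\section{Fiberwise decomposition}

A map is the homotopy colimit of its restrictions to the simplices of its range
\cite[p.~183]{DF}. We extend this to diagrams of maps, in the spirit of
Thomason's theorem \cite{Th}, and allow objects other than simplices. For a
single map and simplices alone, the argument below appears in
\cite[Section 4]{MN}.

\begin{point}
Let $F:I\ra\Arrows$ be a small diagram. Consider the category of \emph{pairs}
$(i,\kappa:K\ra RF(i))$. A morphism $(i,\kappa)\ra(i',\kappa')$ consists of
$\alpha:i\ra i'$ and $a:K\ra K'$ with $\kappa'a=RF(\alpha)\kappa$. On this
category define
\[dF(i,\kappa)=\kappa^*F(i).\]
It comes with a natural morphism $dF(i,\kappa)\ra F(i)$. We call $(i,\kappa)$ a
\emph{simplex} if $K$ is some $\Delta[n]$, and write $\Delta F$ for the full
subcategory of simplices.
\end{point}

\begin{proposition}\label{prop dec}
Let $J$ be a small subcategory of the category of pairs. Assume that $J$
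contains all simplices and all morphisms from a simplex to an object of $J$.
Then $\hocolim_JdF\ra\hocolim_IF$ is a weak equivalence.
\end{proposition}

\begin{proof}
It is enough to treat the domains, since the ranges are the domains for the
diagram $i\mapsto\id_{RF(i)}$. Write $F(i)$ as $f_i:X_i\ra Y_i$. Our map is the
diagonal of a bisimplicial map which, for fixed $q$, is the nerve of a functor
$U:\mathcal A\ra\mathcal B$ between categories of elements. The objects of
$\mathcal B$ are the $(i,x)$ with $x\in(X_i)_q$. Those of $\mathcal A$ are the
$(i,\kappa,k,x)$ with $(i,\kappa)$ in $J$, $k\in K_q$, $x\in(X_i)_q$, and
$\kappa(k)=f_i(x)$. The functor $U$ forgets $\kappa$ and $k$. By (S3) it
suffices to find an adjoint of $U$.

Put $S(i,x)=(i,\sigma,\iota,x)$, where $\sigma:\Delta[q]\ra Y_i$ classifies
$f_i(x)$ and $\iota$ is the top simplex of $\Delta[q]$. By the assumption on
$J$, a morphism $S(i,x)\ra(i',\kappa,k,x')$ is any $(\alpha,a)$ such that
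\[\alpha_*x=x',\qquad a(\iota)=k,\qquad \kappa a=\alpha_*\sigma .\]
The second equation defines $a$. The third follows from the other two, because
$\kappa(k)=f_{i'}(x')=\alpha_*f_i(x)$. So $U$ maps these morphisms bijectively
to the morphisms $(i,x)\ra(i',x')$, and $S$ is left adjoint to $U$.
\end{proof}

\begin{point}
Let $E_F:\Delta F\ra\Spaces$ assign to a simplex $j$ the domain of $dF(j)$.
The range of $dF(j)$ is contractible. Collapsing these ranges, and using the
proposition, we obtain natural weak equivalences
\begin{equation}\label{eq zigzag}
\hocolim_IF\ \longleftarrow\ \hocolim_{\Delta F}dF\ \longrightarrow\ \pi_{E_F}.
\end{equation}
\end{point}

\section{Homotopy fibers over a nerve}

By (\ref{eq zigzag}) we only need the homotopy fibers of maps of the form
$\pi_E$. For weak equivalences the next statement is the lemma used by Quillen
\cite[\S1]{Qu} to prove Theorem~B. Its proof by horns, from \cite{Mo} and
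\cite[Lemma IV.5.7]{GJ}, works for any admissible class.

\begin{proposition}\label{prop quillen}
Let $\W$ be admissible, and let $E:J\ra\Spaces$ send every morphism into $\W$.
Then $E(j)\ra\Fib_j(\pi_E)$ belongs to $\W$ for every object $j$.
\end{proposition}

\begin{proof}
For a space $K$ over $NJ$ put $X_K=K\times_{NJ}\hocolim_JE$. The functor
$K\mapsto X_K$ preserves colimits and monomorphisms.

Let $\Delta[n]\ra NJ$ be given by $j_0\ra\cdots\ra j_n$, and let
$K\subset\Delta[n]$. The maps $j_0\ra j_{\theta(0)}$ define a map of simplicial
spaces, given in degree $p$ by
\[\coprod_{\theta\in K_p}E(j_0)\longrightarrow
\coprod_{\theta\in K_p}E(j_{\theta(0)}).\]
It lies in $\W$ in each degree, and hence so does its diagonal
$K\times E(j_0)\ra X_K$. For a horn $\Lambda\subset\Delta[n]$ we get a
commutative square
\[\xymatrix{
\Lambda\times E(j_0)\ar[r]\ar[d]_{\simeq} & X_\Lambda\ar[d]\\
\Delta[n]\times E(j_0)\ar[r] & X_{\Delta[n]}
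}\]
with horizontal maps in $\W$. Thus $X_\Lambda\ra X_{\Delta[n]}$ is a
monomorphism in $\W$.

Now factor the vertex $j$ as $\Delta[0]\ra P\ra NJ$ by (S2). The map
$E(j)=X_{\Delta[0]}\ra X_P$ is a transfinite composition of push-outs of such
monomorphisms, so it lies in $\W$. Conclude by \ref{pt fib}(a).
\end{proof}

\section{Distinguished collections}

\begin{theorem}\label{thm dist}
If $\W$ is admissible, then $\C(\W)$ is the smallest distinguished class
containing $(v,\id)$ for all $v\in\W$.
\end{theorem}

\begin{proof}
Both halves of the proof use the following restatement of \ref{pt fib}(b).
\begin{enumerate}
\item[$(*)$] If $F:I\ra\Arrows$ sends objects to fibrations and morphisms into
$\C(\W)$, then $E_F$ sends all morphisms into $\W$.
\end{enumerate}

\emph{The class $\C(\W)$ is distinguished.} It clearly contains the morphisms
$(v,\id)$ with $v\in\W$, and by Lemma~\ref{lem formal} only (4) remains. Let
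$F$ send all morphisms into $\C(\W)$. By (S2) we may assume that its values are
fibrations. A vertex $y$ of $RF(i)$ gives an object $j=(i,y)$ of $\Delta F$ and
a commutative diagram whose bottom row is (\ref{eq zigzag}):
\[\xymatrix{
F(i)\ar[d] & y^*F(i)\ar[l]\ar@{=}[r]\ar[d] & (E_F(j)\ra\Delta[0])\ar[d]\\
\hocolim_IF & \hocolim_{\Delta F}dF\ar[l]_-{\simeq}\ar[r]^-{\simeq} & \pi_{E_F}
}\]
The right vertical morphism is in $\C(\W)$ by $(*)$ and
Proposition~\ref{prop quillen}. Hence so is the composite
$y^*F(i)\ra F(i)\ra\hocolim_IF$. As $F(i)$ is a fibration, the first of these
two morphisms induces a weak equivalence to $\Fib_y(F(i))$. The second therefore
induces a map in $\W$ on the homotopy fibers over $y$. This proves (4).

\emph{Minimality.} Let $\C$ be a distinguished class containing $(v,\id)$ for
all $v\in\W$. For $F$ as in $(*)$, the functor $dF$ sends each morphism
$\beta$ of $\Delta F$ into $\C$, since $dF(\beta)$ is weakly equivalent to
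$(E_F(\beta),\id)$.

First let $F$ consist of a single fibration $f$. Condition (4) for $dF$ on
$\Delta F$, together with Proposition~\ref{prop dec}, shows that
$\sigma^*f\ra f$ is in $\C$ for every simplex $\sigma$ of $Rf$.

Now let $\phi:f\ra g$ be in $\C(\W)$. We may assume that $f$ and $g$ are
fibrations. View $\phi$ as a diagram $F$ indexed by $I=(0\ra1)$. Form $J$ by
adding to $\Delta F$ the pair $e=(0,\id_{Rf})$ and all morphisms from simplices
to $e$. (This is a variant of the indexing category in the proof of
\cite[Theorem 6.2]{CPS}.) We have $dF(e)=f$, and the added morphisms are sent to
the morphisms $\sigma^*f\ra f$. So $dF$ sends all of $J$ into $\C$. Factor
$\phi$ as
\[f=dF(e)\longrightarrow\hocolim_JdF\longrightarrow\hocolim_IF\longrightarrow g .\]
The first morphism is in $\C$ by (4). The other two are weak equivalences, by
Proposition~\ref{prop dec} and (S3). Hence $\phi\in\C$.
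\end{proof}

\section{Fiberwise localization}

Fix a map of spaces $u$. It remains to compare localization in $\Arrows$ with
localization of homotopy fibers.

\begin{point}\label{pt loc}
As in \cite{CPS}, we regard $\Arrows$ as a simplicial model category with
objectwise cofibrations and weak equivalences. All objects are cofibrant, the
fibrant ones are the fibrations with fibrant range, and
\[\map(f,g)=\map(Df,Dg)\times_{\map(Df,Rg)}\map(Rf,Rg).\]
The symbol $L_u$ stands for localization at $u$ in $\Spaces$ and at $(u,\id)$
in $\Arrows$. We recall what this means \cite{DF,Hi}. An object is
\emph{local} if $\map(-,Z)$, for a fibrant replacement $Z$ of that object, takes
$u$, respectively $(u,\id)$, to a weak equivalence. A morphism is an
\emph{$L_u$-equivalence} if $\map(-,Z)$ takes it to a weak equivalence for all
fibrant local $Z$. The functor $L_u$ has local values and comes with natural
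$L_u$-equivalences $X\ra L_uX$.

In both categories it follows formally that the $L_u$-equivalences contain the
weak equivalences, have the two out of three property, and are closed under
homotopy colimits. An $L_u$-equivalence between local objects is a weak
equivalence, so the $L_u$-equivalences are exactly the morphisms that $L_u$
takes to weak equivalences. We write $\W_u$ for the admissible class of
$L_u$-equivalences of spaces.
\end{point}

The next two statements correspond to \cite[Propositions 7.2 and 7.4]{CPS}. The
first is proved by the same computation as there.

\begin{lemma}\label{lem local}
A map is local if and only if its homotopy fibers are local. If $v\in\W_u$,
then $(v,\id)$ is an $L_u$-equivalence.
\end{lemma}

\begin{proof}
Let $g$ be fibrant. For a space $A$, the projection
$\map(A\ra\Delta[0],g)\ra Rg$ is a pull-back of $\map(A,Dg)\ra\map(A,Rg)$. It is
thus a fibration, and its fiber over $z$ is $\map(A,g^{-1}(z))$. So for any map
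$v$, by (S1), $\map((v,\id),g)$ is a weak equivalence if and only if all the
maps $\map(v,g^{-1}(z))$ are. The case $v=u$ gives the first assertion. The case
of $v\in\W_u$ and local $g$ then gives the second.
\end{proof}

\begin{proposition}\label{prop equiv}
A morphism $\phi:f\ra g$ is an $L_u$-equivalence if and only if $R\phi$ is a
weak equivalence and $\phi\in\C(\W_u)$.
\end{proposition}

\begin{proof}
We may assume that $f$ and $g$ are fibrations. Following Dror Farjoun
\cite[1.F]{DF}, we localize one simplex at a time. Regard $f$ as a diagram with
one object and put $\widetilde f=\pi_{L_uE_f}$. Extending (\ref{eq zigzag}) we
get morphisms, natural in $f$,
\[f\ \overset{\simeq}{\longleftarrow}\ \hocolim_{\Delta f}df\
\overset{\simeq}{\longrightarrow}\ \pi_{E_f}\ \longrightarrow\ \widetilde f .\]
The last one is the identity on ranges. It is a homotopy colimit of morphisms
$(v,\id)$ with $v\in\W_u$, and hence an $L_u$-equivalence by
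Lemma~\ref{lem local}.

Since $f$ is a fibration, $E_f$ sends all morphisms to weak equivalences, and so
does $L_uE_f$. By Proposition~\ref{prop quillen} for the class of weak
equivalences, the natural maps $L_uE_f(\sigma)\ra\Fib_\sigma(\widetilde f)$ are
weak equivalences. Thus $\widetilde f$ is local by Lemma~\ref{lem local}, and
likewise $\widetilde g$.

It follows that $\phi$ is an $L_u$-equivalence if and only if
$\widetilde f\ra\widetilde g$ is a weak equivalence. By (S1) this means that
$R\phi$ and all the maps $L_uE_f(\sigma)\ra L_uE_g((R\phi)\sigma)$ are weak
equivalences. By \ref{pt fib}(b) the latter condition says that
$\phi\in\C(\W_u)$.
\end{proof}

\section{$L_u$-homotopy pull-backs}

\begin{definition}[{\cite[Definition 8.1]{CPS}}]\label{def lupb}
Given $\phi:f\ra g$, choose a weak equivalence $\psi:g\ra h$ to a fibration and
let $f'$ be the pull-back of $h$ along $R(\psi\phi)$. The morphism $\phi$ is a
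\emph{homotopy pull-back} if the induced morphism $f\ra f'$ is a weak
equivalence, and an \emph{$L_u$-homotopy pull-back} if $f\ra f'$ is an
$L_u$-equivalence.
\end{definition}

\begin{proposition}\label{prop lupb}
For any choice of $\psi$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\phi$ is an $L_u$-homotopy pull-back;
\item[(ii)] $\phi\in\C(\W_u)$;
\item[(iii)] $L_u\phi$ is a homotopy pull-back.
\end{enumerate}
\end{proposition}

\begin{proof}
Both $\psi$ and $f'\ra h$ induce weak equivalences on homotopy fibers. So (ii)
holds if and only if $f\ra f'$ is in $\C(\W_u)$. This morphism is the identity
on ranges, so Proposition~\ref{prop equiv} shows that (i) and (ii) are
equivalent. In the same way (S1) shows that the homotopy pull-backs are the
morphisms inducing weak equivalences on homotopy fibers.

Apply Proposition~\ref{prop equiv} to $f\ra L_uf$ and $g\ra L_ug$. By
Lemma~\ref{lem formal}, (ii) holds if and only if $L_u\phi\in\C(\W_u)$. This is
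(iii), because the homotopy fibers of $L_uf$ and $L_ug$ are local.
\end{proof}

\begin{theorem}\label{thm main}
For any map of spaces $u$, the $L_u$-homotopy pull-backs form a distinguished
class which contains the $L_u$-equivalences and lies in every other such class.
\end{theorem}

\begin{proof}
The class in question is $\C(\W_u)$ by Proposition~\ref{prop lupb}. It is
distinguished by Theorem~\ref{thm dist} and contains the $L_u$-equivalences by
Proposition~\ref{prop equiv}. A distinguished class containing the
$L_u$-equivalences contains $(v,\id)$ for all $v\in\W_u$ by
Lemma~\ref{lem local}, and hence contains $\C(\W_u)$ by Theorem~\ref{thm dist}.
\end{proof}

\section{Concluding remark}

The proof of minimality does not use condition (3) of
Definition~\ref{def dist}. So the $L_u$-homotopy pull-backs already form the
smallest class that satisfies (1), (2), and (4) and contains $(v,\id)$ for all
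$v\in\W_u$. For ordinary homotopy pull-backs this was observed in
\cite[Section 6]{CPS}.

Question 9.2 of \cite{CPS} asks for which classes $\W$ the class $\C(\W)$ is
distinguished, and proposes (A), (B), and (C) as candidate conditions.
Theorem~\ref{thm dist} shows that they are sufficient. We make no claim about
their necessity.

\begin{thebibliography}{99}

\bibitem{ABFJ}
M.~Anel, G.~Biedermann, E.~Finster, and A.~Joyal.
\newblock A generalized Blakers--Massey theorem.
\newblock {\em J. Topol.}, 13:1521--1553, 2020. arXiv:1703.09050.

\bibitem{BK}
A.~K. Bousfield and D.~M. Kan.
\newblock {\em Homotopy limits, completions and localizations}.
\newblock Lecture Notes in Mathematics 304. Springer-Verlag, 1972.

\bibitem{CPS}
W.~Chach\'olski, W.~Pitsch, and J.~Scherer.
\newblock Homotopy pull-back squares up to localization.
\newblock arXiv:math/0501250, 2005.

\bibitem{CS}
W.~Chach\'olski and J.~Scherer.
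\newblock Homotopy theory of diagrams.
\newblock {\em Mem. Amer. Math. Soc.}, 155(736), 2002.

\bibitem{DF}
E.~Dror~Farjoun.
\newblock {\em Cellular spaces, null spaces and homotopy localization}.
\newblock Lecture Notes in Mathematics 1622. Springer-Verlag, 1996.

\bibitem{GJ}
P.~G. Goerss and J.~F. Jardine.
\newblock {\em Simplicial homotopy theory}.
\newblock Progress in Mathematics 174. Birkh\"auser, 1999.

\bibitem{Hi}
P.~S. Hirschhorn.
\newblock {\em Model categories and their localizations}.
\newblock Mathematical Surveys and Monographs 99. Amer. Math. Soc., 2003.

\bibitem{Ja}
J.~F. Jardine.
\newblock The homotopical foundations of algebraic $K$-theory.
\newblock In {\em Algebraic $K$-theory and algebraic number theory (Honolulu,
1987)}, pages 57--82. Amer. Math. Soc., 1989.

\bibitem{McS}
D.~McDuff and G.~Segal.
\newblock Homology fibrations and the ``group-completion'' theorem.
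\newblock {\em Invent. Math.}, 31:279--284, 1975/76.

\bibitem{Mo}
I.~Moerdijk.
\newblock Bisimplicial sets and the group-completion theorem.
\newblock In {\em Algebraic $K$-theory: connections with geometry and topology
(Lake Louise, 1987)}, pages 225--240. Kluwer, 1989.

\bibitem{MN}
I.~Moerdijk and J.~Nuiten.
\newblock An extension of Quillen's Theorem B.
\newblock {\em Algebr. Geom. Topol.}, 20:1769--1794, 2020. arXiv:1804.01835.

\bibitem{Pu}
V.~Puppe.
\newblock A remark on ``homotopy fibrations''.
\newblock {\em Manuscripta Math.}, 12:113--120, 1974.

\bibitem{Qu}
D.~Quillen.
\newblock Higher algebraic $K$-theory I.
\newblock In {\em Algebraic $K$-theory I}, Lecture Notes in Mathematics 341,
pages 85--147. Springer-Verlag, 1973.

\bibitem{Th}
R.~W. Thomason.
\newblock Homotopy colimits in the category of small categories.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 85:91--109, 1979.

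\bibitem{Vo}
L.~Vok\v{r}\'{\i}nek.
\newblock Fibrations up to an equivalence, homotopy colimits and pullbacks.
\newblock arXiv:1001.2056, 2010.

\end{thebibliography}

\end{document}
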